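\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}

\title{Polar representations of Dirichlet means\\ and generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of a Dirichlet mean has a simple general form when its order is one. For
larger orders, the classical formulae are oscillatory integrals. We show that every
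Dirichlet mean, of any order and with any base measure, is a function of one uniform and
one beta random variable. The function is read off from the logarithmic potential of the
base measure and does not depend on the order. In the same way, every generalized gamma
convolution, and every law of Thorin's class on the line, is a function of one uniform
and one exponential variable. The formulae of Box and Muller, of Kanter, and of Chambers,
Mallows and Stuck are special cases. This gives the densities of all Dirichlet means, and
the finite-dimensional densities of the associated subordinators at all times, as
integrals of positive functions. The structure is characteristic: a L\'evy process
belongs to Thorin's class if and only if $t^{-1}\PP(X_t/t\in A)$ is completely monotone
in $t$ for every Borel set $A$. We also prove that the Dirichlet mean of order $\theta>1$
is a beta$(2,\theta-1)$ mixture of free compressions of the mean of order one, and that
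every infinitely divisible law with completely monotone jumps is a gamma$(2)$ mixture of
freely infinitely divisible laws.
\end{abstract}

\section{Introduction}

This paper gives an explicit description of the law of an arbitrary \emph{Dirichlet mean}
and of an arbitrary \emph{generalized gamma convolution} (GGC). In each case we construct
a random point of the upper half-plane, specified by an angle and a level. The angle is
uniform, the level is an independent beta or exponential variable, and the variable of
interest is an explicit real function of the point. We call this a \emph{polar
representation}, because for the normal law it is the Box--Muller formula. The order of
the mean, or the time parameter of the subordinator, enters only through the law of the
level. One computation therefore serves for all orders and all times. The results are
summarized in Section~\ref{sec:outline}, after some background.

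\subsection{Background and motivation}

Let $F$ be a probability measure on $\R$ with $\int\log(1+|y|)F(\dd y)<\infty$, and let
$\theta>0$. Let $\gamma_\theta$ be a gamma random measure with shape measure $\theta F$.
Its total mass $G_\theta$ is a gamma$(\theta,1)$ variable, and
$P_\theta=\gamma_\theta/G_\theta$ is a Dirichlet process independent of $G_\theta$. The
Dirichlet mean of order $\theta$ is
\[
M_\theta(F)=\int y\,P_\theta(\dd y).
\]
When $F$ lives on $[0,\infty)$, the product $G_\theta M_\theta(F)$ is called a
GGC$(\theta,F)$ variable. A GGC$(\theta,F)$ subordinator has the GGC$(\theta t,F)$ law at
time $t$. General references are Bondesson~\cite{Bond} and James, Roynette and
Yor~\cite{JRY}.

The problem of finding the law of $M_\theta(F)$ goes back to Cifarelli and
Regazzini~\cite{CR}; see also \cite{DK,Kerov,LR,JLP}. Write $\xi_{\theta F}$ for its
density and put $\Phi_F(x)=\int\log|x-y|F(\dd y)$. At order one,
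\begin{equation}\label{order1}
\xi_F(x)=\frac1\pi\sin(\pi F(x))\,e^{-\Phi_F(x)}.
\end{equation}
At order $\theta>1$, under conditions on the atoms of $F$, the density is a fractional
integral of $\sin(\pi\theta F)e^{-\theta\Phi_F}$. This function changes sign about
$\theta$ times, so the formula does not even display the positivity of the density.

James~\cite{James} asked how different Dirichlet means are related, with the aim of
carrying the work done for one of them over to many others. He proved that the product
of $M_\theta(F)$, $\theta<1$, with an independent beta$(\theta,1-\theta)$ variable is a
mean of order one. Together with \eqref{order1} and exponential tilting, this yields the
finite-dimensional densities of a GGC$(\theta,F)$ subordinator on the time interval
$[0,1/\theta]$. Later times are reached only by convolution, and the density of
$M_\theta(F)$ itself is not simplified. Exact sampling has relied on the same reduction
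or, for bounded $F$, on coupling from the past \cite{DJ,JZ}. Recent work has addressed
closure properties and transform characterizations \cite{WY,Mergny,Kloster}, inversion
formulae for further functionals \cite{DF} and Gaussian bounds \cite{BMNTV}.

For stable laws much more is available. Kanter~\cite{Kanter} and Chambers, Mallows and
Stuck~\cite{CMS} express a stable variable through a uniform angle and an independent
exponential variable, in agreement with Zolotarev's non-oscillatory
integral~\cite{Zol}. These formulae are usually derived from the homogeneity of the stable
exponent. We shall see that homogeneity is not needed, and that the natural scope of such
formulae is exactly Thorin's class.

\subsection{Outline and summary of results}\label{sec:outline}

Section~\ref{sec:prelim} fixes the notation. In particular, $U$ is uniform on $(0,\pi)$
and $E$ is standard exponential. Section~\ref{sec:thorin} treats a variable $X$ of
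Thorin's class, with $\E e^{wX}=e^{K(w)}$ for imaginary $w$. The ray $\arg w=U$ contains
exactly one point $W$ at which $(K(w)+E)/w$ is real, and Theorem~\ref{thm:polar} states
that
\[
X\eqd\frac{K(W)+E}{W}.
\]
Theorem~\ref{thm:dens} and Proposition~\ref{prop:fidi} deduce the densities of the
corresponding L\'evy process at all times.

Section~\ref{sec:mean} contains the result for Dirichlet means. Put
$H(z)=\exp\int\log(z-y)F(\dd y)$ and let $B$ be a beta$(\theta,1)$ variable. The curve
$\arg H(z)=U$ contains exactly one point $Z$ at which $z-BH(z)$ is real.
Theorem~\ref{thm:mean} states that
\[
M_\theta(F)\eqd Z-B\,H(Z),
\]
and it gives the density for every $\theta>0$ as an integral of a positive function. The
only input is $H$, which is the reciprocal of the Cauchy transform of the mean of order
one. Proposition~\ref{prop:cm} deduces that $\theta^{-1}\PP(M_\theta(F)\in A)$ is
completely monotone in $\theta$.

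Section~\ref{sec:free} relates the orders to one another by an operation from free
probability. Theorem~\ref{thm:freemean} obtains $M_\theta(F)$, $\theta>1$, from $M_1(F)$
by a free compression of beta$(2,\theta-1)$ size. Theorem~\ref{thm:freelevy} is the
counterpart for L\'evy processes with completely monotone jumps.
Theorem~\ref{thm:char} is a converse: it characterizes the classes of Thorin and of
Bondesson by the dependence of their transition probabilities on time.
Section~\ref{sec:ex} recovers the classical formulae, computes a family of Dirichlet means
in closed form for all orders, and removes the time restriction from examples
in~\cite{James}.

To our knowledge, the representations, the mixture identities and the characterization
are new in this generality. Known special cases, and the earlier appearances of the curves
that we use, are credited in the remarks.

\subsection{Preliminaries}\label{sec:prelim}

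We write $\HH$ for the open upper half-plane and use principal branches. The symbol
$\beta_{a,b}$ denotes a beta$(a,b)$ variable. Random variables appearing in one formula
are independent unless they are defined in terms of each other. The coefficient of $w^n$
in a power series $f$ is $[w^n]f$. The \emph{exponent} of an infinitely divisible $X$ is
the continuous function $K$ on $i\R$ with $K(0)=0$ and $\E e^{wX}=e^{K(w)}$.

\emph{Bondesson's class} $\mathcal B$ consists of the infinitely divisible laws on $\R$
whose L\'evy measure has a density $h$ such that $h(y)$ and $h(-y)$ are completely
monotone on $(0,\infty)$. The drift and the Gaussian part are arbitrary. The exponents of
these laws are the functions
\begin{equation}\label{expB}
K(w)=cw+\int_\R\frac{w(w+u)}{1-wu}\,\varrho(\dd u),
\end{equation}
with $c\in\R$ and $\varrho$ a finite measure \cite{BMS,Kw}.

\emph{Thorin's class} $\mathcal T\subset\mathcal B$ is defined by requiring that $yh(y)$
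and $yh(-y)$ be completely monotone. Its exponents are the functions
\begin{equation}\label{expT}
K(w)=cw+\frac{\sigma^2w^2}{2}
-\int_{\R\setminus\{0\}}\Bigl(\log(1-wu)+\frac{wu}{1+u^2}\Bigr)\tau(\dd u),
\qquad \int\log(1+u^2)\,\tau(\dd u)<\infty .
\end{equation}
It is the weak closure of the laws of the finite sums $c+\sum_ju_jG_{\theta_j}$, with
$u_j\in\R$, and the GGC laws are its members carried by $[0,\infty)$; see
\cite[Chapters 3 and 7]{Bond}.

These formulae extend $K$ holomorphically to $\HH$. By \eqref{expB}, $K(w)/w$ has
non-negative imaginary part there. Vitali's theorem, applied to the bounded functions
$(K_n(w)/w+i)^{-1}$, therefore shows that weak convergence within $\mathcal B$ implies
locally uniform convergence of the exponents on $\HH$.

Throughout, $F$ has a finite logarithmic moment. For $z\in\HH$, set
\begin{equation}\label{LH}
L(z)=\int\log(z-y)F(\dd y),\qquad H(z)=e^{L(z)}.
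\end{equation}
Then $0<\Im L<\pi$, so $H$ maps $\HH$ into itself. The boundary values of $L$ are
$\Phi_F+i\pi(1-F)$, which are the data entering \eqref{order1}. The
Cifarelli--Regazzini identity \cite{CR,LR} reads
\begin{equation}\label{CRid}
\E\bigl[(z-M_\theta(F))^{-\theta}\bigr]=e^{-\theta L(z)},\qquad z\in\HH .
\end{equation}

\section{Polar representation in Thorin's class}\label{sec:thorin}

In this section, $K$ is the exponent \eqref{expT} of a non-degenerate law in $\mathcal T$.
For $w\in\HH$, define
\begin{equation}\label{kL}
\kappa(w)=\frac{\Im K(w)}{\Im w},\qquad
\Lambda(w)=\frac{\Im(\bar wK(w))}{\Im w},\qquad
q(w)=\frac{\Im K'(w)}{\Im w}.
\end{equation}
The first two are the only real numbers satisfying
\begin{equation}\label{line}
K(w)+\Lambda(w)=\kappa(w)\,w .
\end{equation}
The defining property of $\mathcal T$ enters through the positivity of the third:
\begin{equation}\label{qpos}
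q(w)=\sigma^2+\int\frac{u^2}{|1-wu|^2}\,\tau(\dd u)>0 .
\end{equation}

\begin{lem}\label{lem:ray}
For $0<\varphi<\pi$ and $\rho>0$,
\begin{equation}\label{radial}
\Lambda(\rho e^{i\varphi})=\int_0^\rho r\,q(re^{i\varphi})\,\dd r .
\end{equation}
For each $\lambda>0$, there is exactly one point $W(\varphi,\lambda)\in\HH$ with argument
$\varphi$ at which $\Lambda=\lambda$. If exponents $K_n$ of the same kind converge to $K$
locally uniformly on $\HH$, then
$\kappa_n(W_n(\varphi,\lambda))\to\kappa(W(\varphi,\lambda))$.
\end{lem}

\begin{proof}
We have
$\Lambda(\rho e^{i\varphi})=\Im(e^{-i\varphi}K(\rho e^{i\varphi}))/\sin\varphi$. Its
derivative in $\rho$ is $\Im K'(\rho e^{i\varphi})/\sin\varphi=\rho q(\rho e^{i\varphi})$.
By dominated convergence in \eqref{expT}, $K(\rho e^{i\varphi})\to0$ as $\rho\to0$. This
proves \eqref{radial}. Since $|1-wu|\le1+|w||u|$, formula \eqref{qpos} shows that
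$r^2q(re^{i\varphi})$ is bounded away from zero for $r\ge1$. Hence $\Lambda$ increases
strictly from $0$ to $\infty$ along the ray, and $W(\varphi,\lambda)$ is well defined.

For the last statement, note that $\Lambda_n\to\Lambda$ and $\kappa_n\to\kappa$ locally
uniformly. Take two points of the ray, one on each side of $W(\varphi,\lambda)$. For large
$n$, the values of $\Lambda_n$ at these points lie on opposite sides of $\lambda$, so
$W_n(\varphi,\lambda)$ lies between them. Thus $W_n(\varphi,\lambda)\to W(\varphi,\lambda)$,
and the claim follows.
\end{proof}

\begin{thm}\label{thm:polar}
Let $(X_t)$ be a L\'evy process such that $X_1$ is non-degenerate, belongs to $\mathcal T$
and has exponent $K$. Then, for every $t>0$,
\begin{equation}\label{polar}
X_t\eqd t\,\kappa\bigl(W(U,E/t)\bigr).
\end{equation}
In particular, $X_1\eqd(K(W)+E)/W$, where $W$ is the only point of the ray $\arg w=U$ at
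which this ratio is real.
\end{thm}

\begin{proof}
Replacing $K$ by $tK$ multiplies $\kappa$ and $\Lambda$ by $t$, so we may take $t=1$. The
second assertion then follows from the first and \eqref{line}.

Suppose first that
\[
K(w)=cw-\sum_{j=1}^N\theta_j\log(1-wu_j),\qquad
u_-:=\min_ju_j<0<u_+:=\max_ju_j .
\]
Then $K$ is holomorphic on the domain
$\Omega=(\mathbb C\setminus\R)\cup(1/u_-,1/u_+)$, which is star-shaped about $0$.
Formulae \eqref{qpos} and \eqref{radial} extend $\Lambda$ to a smooth function on
$\Omega\setminus\{0\}$. It is invariant under conjugation and has a positive radial
derivative. It also increases from $0$ to $\infty$ along each of the two real segments,
because $q$ is not integrable at $1/u_\pm$. By the implicit function theorem, the level
set $C_\lambda=\{\Lambda=\lambda\}$ is a smooth closed curve $w=\rho(\varphi)e^{i\varphi}$,
$-\pi\le\varphi\le\pi$. It is symmetric about the real axis and encloses a subset of
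$\Omega$ containing $0$.

By \eqref{line}, symmetry and continuity, the function $(K(w)+\lambda)/w$ is real on
$C_\lambda$. It takes the value $\kappa(W(\varphi,\lambda))$ at the two points of argument
$\pm\varphi$. Cauchy's formula gives, for each integer $n\ge0$,
\[
[w^n](K+\lambda)^n
=\frac1{2\pi i}\oint_{C_\lambda}\Bigl(\frac{K(w)+\lambda}{w}\Bigr)^n\frac{\dd w}{w}.
\]
The left side is real, and $\dd w/(iw)=\dd\varphi-i\,\dd\log\rho$. Taking real parts, we
obtain
\begin{equation}\label{condmom}
\E\bigl[\kappa(W(U,\lambda))^n\bigr]=[w^n](K+\lambda)^n .
\end{equation}
Now integrate against $e^{-\lambda}\dd\lambda$. This is justified by Tonelli's theorem for
even $n$, and then by Fubini's theorem for odd $n$. Since $K(0)=0$,
\[
\E\bigl[\kappa(W(U,E))^n\bigr]
=[w^n]\,n!\sum_{k=0}^n\frac{K^k}{k!}
=n!\,[w^n]e^{K}=\E[X_1^n].
\]
The moment generating function of $X_1$ is finite near $0$, so its moments determine its
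law. This proves \eqref{polar} in the special case.

A general law in $\mathcal T$ is a weak limit of finite gamma sums. Adding
$G_{1/n}-G'_{1/n}$ to the $n$th sum does not change the limit, so we may assume that
scales of both signs occur. The exponents converge locally uniformly on $\HH$. By
Lemma~\ref{lem:ray}, the right sides of \eqref{polar} converge for every value of $(U,E)$,
and the result follows.
\end{proof}

We next compute the density. For fixed $v>0$, the function $p\mapsto\kappa(p+iv)$ has
derivative $q(p+iv)>0$. Let $J_x$ be the set of $v>0$ for which it takes the value $x$,
and let $w_x(v)=p+iv$ be the point where it does so.

\begin{thm}\label{thm:dens}
In the setting of Theorem~\ref{thm:polar}, the following hold for every $t>0$:
\begin{enumerate}
\item[(i)] the point $W(U,E/t)$ has density $(t/\pi)e^{-t\Lambda(w)}q(w)$ with respect to
area on $\HH$;
\item[(ii)] $X_t$ has a density $f_t$, given by
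\begin{equation}\label{densT}
f_t(tx)=\frac1\pi\int_{J_x}e^{-t\Lambda(w_x(v))}\,\dd v .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ray}, $w\mapsto(\arg w,\Lambda(w))$ is a diffeomorphism of $\HH$ onto
$(0,\pi)\times(0,\infty)$, and $\dd\varphi\,\dd\lambda=q\,\rho\,\dd\rho\,\dd\varphi$. This
gives (i). The map $p+iv\mapsto(\kappa(p+iv),v)$ is injective with Jacobian $q$. Hence
$(\kappa(W),\Im W)$ has density $(t/\pi)e^{-t\Lambda(w_x(v))}$ on the set
$\{(x,v):v\in J_x\}$. Integrating out $v$ and using \eqref{polar} gives (ii).
\end{proof}

For the subordinators of \cite{James}, the result takes the following form. An atom of $F$
at $0$ can be absorbed into $\theta$, so we assume that there is none. The function
$\arccot$ takes values in $(0,\pi)$.

\begin{prop}\label{prop:fidi}
Let $F$ be carried by $(0,\infty)$. For every $\theta>0$, the GGC$(\theta,F)$ law has
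density
\begin{equation}\label{densGGC}
g_{\theta,F}(x)=\frac1\pi\int_0^{\pi\theta/x}
\exp\Bigl\{-xp(v)-\theta\int\log\bigl|1-(p(v)+iv)y\bigr|\,F(\dd y)\Bigr\}\dd v,
\qquad x>0,
\end{equation}
where $p(v)$ is the unique real solution of
\[
\theta\int\arccot\Bigl(\frac{1-py}{vy}\Bigr)F(\dd y)=xv .
\]
For arbitrary times $0=t_0<t_1<\dots<t_k$, the increments of a GGC$(\theta,F)$
subordinator have joint density $\prod_{i=1}^kg_{\theta(t_i-t_{i-1}),F}(x_i)$.
\end{prop}

\begin{proof}
Here $K(w)=-\theta\int\log(1-wy)F(\dd y)$. The left side of the equation for $p$ is
$\Im K(p+iv)$, which increases from $0$ to $\pi\theta$ as $p$ runs over $\R$. Thus
$J_x=(0,\pi\theta/x)$. By \eqref{line}, $\Lambda=xp-\Re K$ at $w_x(v)$, so
\eqref{densGGC} is \eqref{densT} with $t=1$. The last statement follows from the
independence of the increments.
\end{proof}

\begin{rem}
Formula \eqref{densT} is the inversion integral taken along a path of steepest descent,
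and that idea is not new. It underlies Zolotarev's formula \cite{Zol}. Tang~\cite{Tang}
uses this contour for the density at $0$ of a centred weighted sum of exponential
variables, and Kwa\'snicki~\cite{Kw} studies the curves on which $K$ is real for the whole
of $\mathcal B$. The additional content of Theorem~\ref{thm:polar} is that, in
$\mathcal T$, the paths for the different values of $x$ combine into one probability
measure on $\HH$, under which $\arg w$ and $\Lambda(w)$ are independent with universal
laws. Up to inversion, the curves $C_\lambda$ are the boundary curves used for freely
selfdecomposable laws by Hasebe and Thorbj{\o}rnsen~\cite{HT}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:polar} is also a sampling method, exact in the same sense as inversion of
a distribution function. One draws $(U,E)$ and solves the monotone scalar equation
$\Lambda(\rho e^{iU})=E/t$. Only values of $K$ are needed. The measure $\tau$ may be
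infinite and may have unbounded support.
\end{rem}

\section{Dirichlet means of arbitrary order}\label{sec:mean}

In this section, $F$ is not a point mass, and $L$ and $H$ are as in \eqref{LH}. For
$z\in\HH$, define
\begin{equation}\label{bm}
b(z)=\frac{\Im z}{\Im H(z)},\qquad m(z)=z-b(z)H(z),\qquad
V(z)=-\frac{\Im L'(z)}{\Im z}-|L'(z)|^2 .
\end{equation}
Thus $b(z)$ is the only real $b$ for which $z-bH(z)$ is real, and $m(z)$ is the resulting
value. Moreover,
\[
V(z)=\int\frac{F(\dd y)}{|z-y|^2}-\Bigl|\int\frac{F(\dd y)}{z-y}\Bigr|^2>0,
\]
since this is the variance of a non-constant complex random variable. None of these
functions involves $\theta$.

\begin{lem}\label{lem:chart}
The map $z\mapsto(\Im L(z),b(z))$ is a diffeomorphism of $\HH$ onto $(0,\pi)\times(0,1)$,
and its Jacobian has modulus $b(z)V(z)$. If $Z(\varphi,b)$ denotes the inverse map, then,
at $z=Z(\varphi,b)$,
\begin{equation}\label{dm}
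\frac{\partial}{\partial\varphi}\,m(Z(\varphi,b))
=-\frac{|1-bH'(z)|^2}{V(z)\Im z}<0 .
\end{equation}
\end{lem}

\begin{proof}
Write $z=p+iv$. For fixed $v$, the function $\Im L$ has derivative
$\Im L'=-v(V+|L'|^2)<0$ in $p$, and it decreases from $\pi$ to $0$. Each level set
$\{\Im L=\varphi\}$ is therefore a smooth curve $z(v)$, $v>0$, with $\Im z(v)=v$.

Let $\ell(v)=\Re L(z(v))$. Then $z'=\ell'/L'$, and $\Im z'=1$ gives
$\ell'=|L'|^2/(-\Im L')$. On the curve, $\log b=\log v-\ell-\log\sin\varphi$, so
\[
\frac{\dd}{\dd v}\log b(z(v))=\frac1v-\ell'=\frac{V}{-\Im L'}>0 .
\]
The Jacobian of $(\Im L,\log b)$ is the product of this derivative with
$\partial_p\Im L=\Im L'$. It equals $-V$.

It remains to find the limits of $b$ along the curve. By dominated convergence,
$L(z)-\log z\to0$ uniformly as $z\to\infty$ in any sector
$\delta\le\arg z\le\pi-\delta$. Since $\Im L$ is monotone in $p$, it follows that
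$\arg z(v)\to\varphi$, and then that $b(z(v))\to1$, as $v\to\infty$. For the other end,
write
\[
-\log\bigl(b(z(v))\sin\varphi\bigr)=\int\log\frac{|z(v)-y|}{v}\,F(\dd y).
\]
The integrand is non-negative. Along any sequence $v\to0$ for which $\Re z(v)$ converges in
$[-\infty,\infty]$, it tends to infinity for all $y$ but at most one. As $F$ is not a
point mass, Fatou's lemma gives $b(z(v))\to0$. This proves the first statement.

Now fix $b$, and let a dot denote the derivative in $\varphi$. Then
$\dot m=(1-bH')\dot z$ is real, and $\Im(L'\dot z)=1$. Since $bH'=(z-m)L'$,
\[
\Im\bigl(L'\,\overline{(1-bH')}\bigr)=\Im L'+v|L'|^2=-vV\ne0 .
\]
In particular $1-bH'\neq0$, and
$1=\dot m\,\Im\bigl(L'/(1-bH')\bigr)=-\dot m\,vV/|1-bH'|^2$. This is \eqref{dm}.
\end{proof}

By \eqref{dm}, for given $x\in\R$ and $0<b<1$, the equation $z-bH(z)=x$ has at most one
solution in $\HH$. When it has one, say $z$, put
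\begin{equation}\label{kernel}
k_b(x)=\frac{V(z)\Im z}{\pi\,|1-bH'(z)|^2}.
\end{equation}
Otherwise put $k_b(x)=0$.

\begin{thm}\label{thm:mean}
Let $F$ be a non-degenerate probability measure on $\R$ with a finite logarithmic moment.
For every $\theta>0$:
\begin{enumerate}
\item[(i)] if $B\eqd\beta_{\theta,1}$ is independent of $U$, and $Z=Z(U,B)$, then
\[
M_\theta(F)\eqd m(Z)=Z-B\,H(Z);
\]
\item[(ii)] for every measurable $g\ge0$, with $\dd A$ denoting area,
\[
\E\bigl[g(M_\theta(F))\bigr]
=\frac\theta\pi\int_\HH g(m(z))\,b(z)^\theta\,V(z)\,\dd A(z);
\]
\item[(iii)] each $k_b$ is a probability density, and $M_\theta(F)$ has density
\[
\xi_{\theta F}(x)=\theta\int_0^1b^{\theta-1}k_b(x)\,\dd b .
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $x\in\R$, the variable
\[
\int(y-x)\,\gamma_\theta(\dd y)=G_\theta\,(M_\theta(F)-x)
\]
is non-degenerate and belongs to $\mathcal T$. Its exponent is
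$K_x(w)=-\theta\int\log(1-w(y-x))F(\dd y)$. Let $Y_x$ be the right side of \eqref{polar}
for $K_x$ and $t=1$, built from the same pair $(U,E)$ for all $x$. By
Theorem~\ref{thm:polar},
\begin{equation}\label{signs}
\PP(Y_x>0)=\PP(M_\theta(F)>x),\qquad \PP(Y_x<0)=\PP(M_\theta(F)<x).
\end{equation}
The function $K_x(w)$ is jointly continuous on $\R\times\HH$. By Lemma~\ref{lem:ray},
$x\mapsto Y_x$ is continuous.

We locate its zeros. Put $B=e^{-E/\theta}$, which is a beta$(\theta,1)$ variable. By
\eqref{line}, $Y_x=0$ if and only if $K_x(w)=-E$ for some $w$ with $\arg w=U$. Substitute
$z=x+1/\bar w$. Then $\arg(z-x)=\arg w$ and $1-\bar w(y-x)=(z-y)/(z-x)$, so that
\[
\overline{K_x(w)}=\theta\bigl(\log(z-x)-L(z)\bigr).
\]
Hence $Y_x=0$ if and only if some $z\in\HH$ satisfies
\[
z-x=B\,H(z)\qquad\text{and}\qquad \Im L(z)=U .
\]
These conditions say that $z=Z(U,B)$ and $x=m(z)$. Thus $x\mapsto Y_x$ has exactly one
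zero, namely $m(Z)$, and it has a constant sign on each side of that zero.

By \eqref{signs}, $\PP(Y_x>0)\to1$ as $x\to-\infty$. So the sign to the left of $m(Z)$ is
almost surely positive. In the same way, the sign to the right is almost surely negative.
Consequently, for each $x$,
\[
\PP(m(Z)>x)=\PP(Y_x>0)=\PP(M_\theta(F)>x),
\]
which proves (i). The pair $(U,B)$ has density $\theta b^{\theta-1}/\pi$, so (ii) follows
from the Jacobian in Lemma~\ref{lem:chart}. Finally, \eqref{dm} shows that $k_b$ is the
density of $m(Z(U,b))$. This gives (iii).
\end{proof}

Since $k_b$ does not depend on $\theta$, the means of all orders are mixtures of a single
family of laws. This imposes strong relations among them.

\begin{prop}\label{prop:cm}
For every Borel set $A$, the function $\theta\mapsto\theta^{-1}\PP(M_\theta(F)\in A)$ is
completely monotone on $(0,\infty)$. In particular, for $0<\theta<\theta'$,
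\[
\PP(M_{\theta'}(F)\in A)\le\frac{\theta'}{\theta}\,\PP(M_\theta(F)\in A).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:mean}(i), the function equals
$\int_0^\infty e^{-\theta s}\,\PP\bigl(m(Z(U,e^{-s}))\in A\bigr)\dd s$.
\end{proof}

\begin{rem}
If $F=a\delta_1+(1-a)\delta_0$, then $M_\theta(F)\eqd\beta_{\theta a,\theta(1-a)}$. In
this case, Proposition~\ref{prop:cm} reduces to the complete monotonicity of binomial
probabilities studied in \cite{Alzer,Ouimet}. Here
$\xi_{\theta F}(x)/\theta\to a(1-a)/(x(1-x))$ as $\theta\to0$, so no smaller power of
$\theta$ can be used. A relation of another kind, monotonicity in the convex order, was
proved by Letac and Piccioni~\cite{LP}.
\end{rem}

\section{Free compression}\label{sec:free}

The equation $z-bH(z)=x$ is the subordination equation for free convolution powers
\cite{BB}. In this section we turn that coincidence into identities in law. We first
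state the facts from free probability that are needed.

For a probability measure $\mu$ on $\R$, let $\mathcal G_\mu(z)=\int(z-x)^{-1}\mu(\dd x)$.
The free cumulant transform $C_\mu$ is defined by
\[
\mathcal G_\mu\Bigl(\frac{1+C_\mu(w)}{w}\Bigr)=w
\]
for small $w$ in a cone around the negative imaginary axis. If $\mu$ has compact support,
then $C_\mu$ is holomorphic near $0$ and $C_\mu(0)=0$.

\begin{enumerate}
\item[(a)] For $0<s\le1$, there is a probability measure $\mu_s$ with
$C_{\mu_s}(w)=s^{-1}C_\mu(sw)$. It is the free convolution power $\mu^{\boxplus1/s}$
dilated by $s$, and it depends weakly continuously on $(\mu,s)$ \cite{NS,BB,BV}. For
compactly supported $\mu$, it is the law of the compression of an operator with law $\mu$
by a free projection of trace $s$ \cite{NS}. In particular, it is carried by the convex
hull of the support of $\mu$. We call $\mu_s$ the \emph{free compression} of $\mu$ of
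size $s$.
\item[(b)] The functions \eqref{expB} are exactly the free cumulant transforms of the
freely infinitely divisible laws $\nu$ \cite{BV}. For such a law, $\nu_s$ exists for all
$s>0$. It depends weakly continuously on $(c,\varrho,s)$, and it has compact support when
$\varrho$ does.
\end{enumerate}

Let $\mu$ have compact support, and put $C=C_\mu$ and $c_{n,k}=[w^n]C^k$. Note that
$c_{n,k}=0$ for $k>n$. The function $g(\zeta)=\mathcal G_\mu(1/\zeta)$ solves
$g=\zeta(1+C(g))$. Lagrange's inversion formula gives, for $\theta>0$,
\begin{equation}\label{lagrange}
[\zeta^n]\Bigl(\frac{g(\zeta)}{\zeta}\Bigr)^\theta
=\frac{\theta}{\theta+n}[w^n](1+C)^{\theta+n}
=\theta\,\Gamma(\theta+n)\sum_{k=0}^n\frac{c_{n,k}}{k!\,\Gamma(\theta+n+1-k)} .
\end{equation}
The case $\theta=1$ computes moments. Applied to $\mu_s$, it gives
\begin{equation}\label{freemom}
s\int x^n\mu_s(\dd x)=\frac{[w^n](s+C)^{n+1}}{n+1}
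=n!\sum_{k=0}^n\frac{c_{n,k}}{k!}\,\frac{s^{n+1-k}}{(n+1-k)!}.
\end{equation}

\begin{thm}\label{thm:freemean}
Let $\mu$ be any probability measure on $\R$, let $\theta>1$, and define the
beta$(2,\theta-1)$ mixture
\[
\Psi_\theta(\mu)=\theta(\theta-1)\int_0^1s(1-s)^{\theta-2}\mu_s\,\dd s .
\]
Then:
\begin{enumerate}
\item[(i)] $\int(z-x)^{-\theta}\,\Psi_\theta(\mu)(\dd x)=\mathcal G_\mu(z)^\theta$ for
$z\in\HH$;
\item[(ii)] if $\mu$ is the law of $M_1(F)$, then $\Psi_\theta(\mu)$ is the law of
$M_\theta(F)$;
\item[(iii)] if $N\ge2$ is an integer, $Y_1,\dots,Y_N$ are independent with law $\mu$, and
$(D_1,\dots,D_N)$ is independent of them and uniform on the simplex, then $\Psi_N(\mu)$ is
the law of $\sum_jD_jY_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\mu$ has compact support. By (a), so does $\Psi_\theta(\mu)$. Since
$\int_0^1s^j(1-s)^{\theta-2}\dd s=j!\,\Gamma(\theta-1)/\Gamma(\theta+j)$, formula
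\eqref{freemom} gives
\[
\int x^n\,\Psi_\theta(\mu)(\dd x)
=n!\,\Gamma(\theta+1)\sum_{k=0}^n\frac{c_{n,k}}{k!\,\Gamma(\theta+n+1-k)} .
\]
Multiplication by $\Gamma(\theta+n)/(n!\,\Gamma(\theta))$ produces the coefficient of
$\zeta^n$ in $\int(1-\zeta x)^{-\theta}\Psi_\theta(\mu)(\dd x)$, and the result agrees with
\eqref{lagrange}. This proves (i) for large $|z|$, and hence on $\HH$. It also shows that
$\Psi_\theta(\mu)$ is the only compactly supported law satisfying (i), because (i)
determines the moments.

If $F$ has compact support, then \eqref{CRid} gives $\mathcal G_\mu=e^{-L}$ and shows that
the law of $M_\theta(F)$ satisfies (i). This proves (ii) for such $F$. Next, apply
\eqref{CRid} with $\theta=N$ and $F=N^{-1}\sum_j\delta_{y_j}$ to get
\[
\E\Bigl[\Bigl(z-\sum_jD_jy_j\Bigr)^{-N}\Bigr]=\prod_j(z-y_j)^{-1}.
\]
Integrating over the $y_j$ proves (iii) for compactly supported $\mu$.

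By (a) and dominated convergence, $\Psi_\theta$ is weakly continuous. Statements (i) and
(iii) therefore extend to all $\mu$ by truncation. For (ii), let $F_n$ be the image of $F$
under $y\mapsto(-n)\vee y\wedge n$. As $\int|y|P_\theta(\dd y)$ is almost surely finite,
$M_\theta(F_n)\to M_\theta(F)$ in law for every order, including order one. So (ii) passes
to the limit as well.
\end{proof}

By (b), one function $K$ can be read in two ways: as the exponent of a law in $\mathcal B$,
and as the cumulant transform of a freely infinitely divisible law. This correspondence is
due to Barndorff-Nielsen and Thorbj{\o}rnsen~\cite{BT}; see also \cite{BMS}. The next
result expresses the first law through the second.

\begin{thm}\label{thm:freelevy}
Let $(X_t)$ be a L\'evy process with $X_1\in\mathcal B$ and exponent $K$. Let $\nu$ be the
freely infinitely divisible law with $C_\nu=K$. Then, for all $t>0$ and all Borel sets $A$,
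\begin{equation}\label{freemix}
\PP(X_t/t\in A)=t^2\int_0^\infty s\,e^{-ts}\,\nu_s(A)\,\dd s .
\end{equation}
\end{thm}

\begin{proof}
Let the measure $\varrho$ in \eqref{expB} have compact support. Then \eqref{freemom} holds
for $\nu$ and all $s>0$, with $C=K$. The $n$th moment of the right side of \eqref{freemix}
is thus
\[
n!\sum_{k=0}^n\frac{c_{n,k}}{k!}\,t^{k-n}=t^{-n}\,n!\,[w^n]e^{tK}=\E[(X_t/t)^n].
\]
As before, the even moments justify the interchange of integrals. Since $K$ is holomorphic
near $0$, these moments determine the law. For general $\varrho$, restrict it to $[-R,R]$
and let $R\to\infty$. The exponents converge on $i\R$, so the left side of
\eqref{freemix} converges weakly. The right side converges weakly by (b).
\end{proof}

\begin{rem}
For strictly stable laws, $\nu_s$ is the dilation of $\nu$ by $s^{1-1/\alpha}$. Then
\eqref{freemix} becomes the factorization, found by Hasebe and Kuznetsov~\cite{HK}, of a
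classical stable variable as $G_2^{1-1/\alpha}$ times a free stable one.
Theorem~\ref{thm:freelevy} extends that identity to all of $\mathcal B$.
\end{rem}

\subsection{A characterization of the classes of Thorin and Bondesson}

Theorem~\ref{thm:polar} says that $X_t/t$ is an exponential mixture, with rate $t$, of a
fixed family of laws. Theorem~\ref{thm:freelevy} says the same with a gamma$(2)$ mixture.
Neither statement holds for any further L\'evy process.

\begin{thm}\label{thm:char}
Let $(X_t)$ be a real L\'evy process. Then:
\begin{enumerate}
\item[(i)] $X_1\in\mathcal T$ if and only if $t\mapsto t^{-1}\PP(X_t/t\in A)$ is
completely monotone on $(0,\infty)$ for every Borel set $A$;
\item[(ii)] $X_1\in\mathcal B$ if and only if $t\mapsto t^{-2}\PP(X_t/t\in A)$ is
completely monotone on $(0,\infty)$ for every Borel set $A$.
\end{enumerate}
In particular, a subordinator has GGC marginals if and only if it satisfies the condition
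in \textup{(i)}.
\end{thm}

\begin{proof}
A pure drift satisfies all the conditions. For any other process with $X_1\in\mathcal T$,
Theorem~\ref{thm:polar} gives
\[
t^{-1}\PP(X_t/t\in A)=\int_0^\infty e^{-ts}\,\PP\bigl(\kappa(W(U,s))\in A\bigr)\dd s .
\]
This proves necessity in (i), and \eqref{freemix} proves it in (ii).

Conversely, let $k\in\{1,2\}$ and suppose that $t^{-k}\PP(X_t/t\in A)$ is completely
monotone for all $A$. Complete monotonicity is preserved by finite pointwise limits. Hence
$t^{-k}\E[g(X_t/t)]$ is completely monotone for all bounded measurable $g\ge0$. Let
$g\ge0$ be continuous with compact support in $(0,\infty)$, and let $\varepsilon>0$. Using
the function $g(\varepsilon\,\cdot)$ and the time $t=\varepsilon s$, we find that
\[
s\longmapsto s^{1-k}\,\frac{\E[g(X_{\varepsilon s}/s)]}{\varepsilon s}
\]
is completely monotone. Let $\Pi$ be the L\'evy measure. As $\varepsilon\to0$, this
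function converges pointwise to $s^{1-k}\int g(y/s)\Pi(\dd y)$, by
\cite[Corollary 8.9]{Sato}. The limit is therefore completely monotone too.

Choose such functions $g_n$ with integral one and with supports shrinking to $\{1\}$, and
put
\[
h_n(s)=s^{-1}\int g_n(y/s)\,\Pi(\dd y).
\]
Then $s^{2-k}h_n(s)$ is completely monotone. For continuous $f$ with compact support in
$(0,\infty)$,
\[
\int f(s)h_n(s)\,\dd s=\iint f(y/r)\,g_n(r)\,\frac{\dd r}{r}\,\Pi(\dd y)
\longrightarrow\int f\,\dd\Pi .
\]
The functions $s^{2-k}h_n(s)$ are decreasing and convex, and their integrals over each
compact subset of $(0,\infty)$ are bounded in $n$. So a subsequence converges locally
uniformly on $(0,\infty)$, and its limit is completely monotone. It follows that $\Pi$ has
a density $h$ on $(0,\infty)$ with $s^{2-k}h(s)$ completely monotone. The same argument
applies to $-X$. Thus $X_1\in\mathcal T$ if $k=1$, and $X_1\in\mathcal B$ if $k=2$.
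\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The formulae of Box--Muller, Kanter and Chambers--Mallows--Stuck}

For the standard normal law, $K(w)=w^2/2$. Then $\kappa(w)=\Re w$ and
$\Lambda(w)=|w|^2/2$, so Theorem~\ref{thm:polar} reads $X\eqd\sqrt{2E}\cos U$. This is the
formula of Box and Muller~\cite{BM}.

A strictly stable law of index $\alpha$, with $a=\PP(X>0)$, has exponent
$K(w)=-e^{-i\pi\alpha a}w^\alpha$ on $\HH$, up to scale. At $w=\rho e^{i\varphi}$,
\[
\kappa=\rho^{\alpha-1}\,\frac{\sin(\alpha(\pi a-\varphi))}{\sin\varphi},\qquad
\Lambda=\rho^{\alpha}\,\frac{\sin((1-\alpha)\varphi+\pi\alpha a)}{\sin\varphi}.
\]
Solving $\Lambda=E$ for $\rho$ gives the representation of \cite{CMS}:
\[
X\eqd\frac{\sin(\alpha(\pi a-U))}{\sin U}
\Bigl(\frac{\sin((1-\alpha)U+\pi\alpha a)}{E\sin U}\Bigr)^{(1-\alpha)/\alpha}.
\]
For $\alpha<1$ and $a=1$, replacing $U$ by $\pi-U$ yields Kanter's formula
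$X\eqd E^{1-1/\alpha}A_\alpha(U)$, where
\[
A_\alpha(\varphi)=\frac{\sin(\alpha\varphi)}{\sin\varphi}
\Bigl(\frac{\sin((1-\alpha)\varphi)}{\sin\varphi}\Bigr)^{(1-\alpha)/\alpha}.
\]
This function increases from $A_\alpha(0+)=\alpha(1-\alpha)^{(1-\alpha)/\alpha}$ to
$\infty$ on $(0,\pi)$ \cite{Kanter}.

\subsection{Dirichlet means with a closed form at every order}

Let $F$ be the arcsine law on $[-1,1]$. Then $z=H+1/(4H)$, so
\[
b=1-\frac1{4|H|^2},\qquad m=\sqrt{1-b}\,\cos(\arg H).
\]
Theorem~\ref{thm:mean} gives $M_\theta(F)\eqd\sqrt{\beta_{1,\theta}}\,\cos U$. This is the
symmetric beta law found by Cifarelli and Melilli~\cite{CM}, written in the polar form of
Ulrich~\cite{Ulrich}. The same mechanism works for Kanter's variable.

\begin{prop}\label{prop:kanter}
Let $0<\alpha<1$ and let $F$ be the law of $A_\alpha(U)$. Then, for every $\theta>0$,
\[
M_\theta(F)\eqd\beta_{1,\theta}^{\,1-1/\alpha}\,A_\alpha(U).
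\]
\end{prop}

\begin{proof}
Since $A_\alpha(\varphi)=O((\pi-\varphi)^{-1/\alpha})$, the law $F$ has a logarithmic
moment. Write $h=re^{i(\pi-\varphi)}$ with $0<\varphi<\pi$. For $0<s\le1$, the number
$sh+(-h)^{1-\alpha}$ is real exactly when
\begin{equation}\label{kantercurve}
s\,r^\alpha=\frac{\sin((1-\alpha)\varphi)}{\sin\varphi},
\end{equation}
and it then equals $s^{1-1/\alpha}A_\alpha(\varphi)$.

Consider the region $D$ where $r^\alpha>\sin((1-\alpha)\varphi)/\sin\varphi$. The map
$h\mapsto h+(-h)^{1-\alpha}$ sends $D$ conformally onto $\HH$; this is Biane's description
of the positive free stable law \cite[Appendix]{BP}, see also \cite{Demni}. The part of
$\partial D$ on the negative axis goes onto $(-\infty,A_\alpha(0+)]$, and the boundary
point with parameter $\varphi$ goes to $A_\alpha(\varphi)$. The inverse map $\tilde H$
therefore has boundary argument $\pi(1-F(y))$ at each real $y$.

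The bounded harmonic functions $\arg\tilde H$ and $\Im L$ thus coincide. Both
$\tilde H(iv)$ and $H(iv)$ are asymptotic to $iv$ as $v\to\infty$, so $\tilde H=H$. With
$h=H(Z)$, we now have
\[
Z-BH(Z)=(1-B)h+(-h)^{1-\alpha},\qquad \arg h=U .
\]
This number is real, so by \eqref{kantercurve} it equals
$(1-B)^{1-1/\alpha}A_\alpha(\pi-U)$. Theorem~\ref{thm:mean}(i) completes the proof.
\end{proof}

For $\alpha=1/2$, we have $4A_{1/2}(U)\eqd1/\beta_{1/2,1/2}$. The proposition then reduces
to the identity $M_\theta(F_{1/\beta_{1/2,1/2}})\eqd1/\beta_{1/2,\theta+1/2}$ of James and
Yor, which is recalled in \cite[Section 4.3]{James}. Here $F_Y$ denotes the law of $Y$.

\subsection{The examples of James at all orders and all times}

For the uniform base measure on $[0,1]$, studied at order one by Diaconis and
Kemperman~\cite{DK}, Theorem~\ref{thm:mean} applies at every order with
\[
H(z)=e^{-1}z^z(z-1)^{1-z}.
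\]
The mean of a two-parameter Poisson--Dirichlet process with parameters $0<\alpha<1$,
$\theta>0$ and uniform base measure is a Dirichlet mean of order $\theta$
\cite[Theorem 2.1]{JLP}. For these variables, denoted $\mathbb U_{\alpha,\theta}$ in
\cite{James}, the theorem applies with
\[
H(z)=\Bigl(\frac{z^{\alpha+1}-(z-1)^{\alpha+1}}{\alpha+1}\Bigr)^{1/\alpha}.
\]
In both cases, $b$, $m$ and $V$ are elementary functions, and Theorem~\ref{thm:mean}(ii)
involves no implicit equation.

Finally, consider the subordinator $\Sigma_\alpha$ of Bertoin, Fujita, Roynette and
Yor~\cite{BFRY}, for which
$\E e^{-\lambda\Sigma_\alpha(t)}=((1+\lambda)^\alpha-\lambda^\alpha)^t$. It is a
GGC$(1-\alpha,F)$ subordinator, and its densities are given in \cite{James} for
$t\le1/(1-\alpha)$. By Proposition~\ref{prop:fidi}, the density of $\Sigma_\alpha(t)$ for
every $t>0$ is
\[
\frac1\pi\int_0^{\pi(1-\alpha)t/x}e^{-x\Re w}\,
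\bigl|(1-w)^\alpha-(-w)^\alpha\bigr|^{t}\,\dd v,\qquad x>0,
\]
where $w$ is the unique point with $\Im w=v$ and
$t\arg\bigl((1-w)^\alpha-(-w)^\alpha\bigr)=xv$. The other subordinators of
\cite[Section 4]{James} are covered by the same proposition.

\begin{thebibliography}{99}\small

\bibitem{Alzer} Alzer, H. (2018). Complete monotonicity of a function related to the
binomial probability. \emph{J. Math. Anal. Appl.} \textbf{459} 10--15.

\bibitem{BMS} Barndorff-Nielsen, O.E., Maejima, M. and Sato, K. (2006). Some classes of
multivariate infinitely divisible distributions admitting stochastic integral
representations. \emph{Bernoulli} \textbf{12} 1--33.

\bibitem{BT} Barndorff-Nielsen, O.E. and Thorbj{\o}rnsen, S. (2004). A connection between
free and classical infinite divisibility. \emph{Infin. Dimens. Anal. Quantum Probab.
Relat. Top.} \textbf{7} 573--590.

\bibitem{BB} Belinschi, S.T. and Bercovici, H. (2004). Atoms and regularity for measures
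in a partially defined free convolution semigroup. \emph{Math. Z.} \textbf{248} 665--674.

\bibitem{BMNTV} Belomestny, D., M\'enard, P., Naumov, A., Tiapkin, D. and Valko, M. (2023).
Sharp deviations bounds for Dirichlet weighted sums with application to analysis of
Bayesian algorithms. arXiv:2304.03056.

\bibitem{BP} Bercovici, H. and Pata, V. (1999). Stable laws and domains of attraction in
free probability theory (with an appendix by P. Biane). \emph{Ann. of Math.} \textbf{149}
1023--1060.

\bibitem{BV} Bercovici, H. and Voiculescu, D. (1993). Free convolution of measures with
unbounded support. \emph{Indiana Univ. Math. J.} \textbf{42} 733--773.

\bibitem{BFRY} Bertoin, J., Fujita, T., Roynette, B. and Yor, M. (2006). On a particular
class of self-decomposable random variables: the durations of Bessel excursions straddling
independent exponential times. \emph{Probab. Math. Statist.} \textbf{26} 315--366.

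\bibitem{Bond} Bondesson, L. (1992). \emph{Generalized Gamma Convolutions and Related
Classes of Distributions and Densities}. Lecture Notes in Statistics \textbf{76}. Springer.

\bibitem{BM} Box, G.E.P. and Muller, M.E. (1958). A note on the generation of random normal
deviates. \emph{Ann. Math. Statist.} \textbf{29} 610--611.

\bibitem{CMS} Chambers, J.M., Mallows, C.L. and Stuck, B.W. (1976). A method for simulating
stable random variables. \emph{J. Amer. Statist. Assoc.} \textbf{71} 340--344.

\bibitem{CM} Cifarelli, D.M. and Melilli, E. (2000). Some new results for Dirichlet priors.
\emph{Ann. Statist.} \textbf{28} 1390--1413.

\bibitem{CR} Cifarelli, D.M. and Regazzini, E. (1990). Distribution functions of means of a
Dirichlet process. \emph{Ann. Statist.} \textbf{18} 429--442.

\bibitem{Demni} Demni, N. (2011). Kanter random variable and positive free stable
distributions. \emph{Electron. Commun. Probab.} \textbf{16} 137--149.

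\bibitem{DJ} Devroye, L. and James, L.F. (2011). The double CFTP method. \emph{ACM Trans.
Model. Comput. Simul.} \textbf{21}.

\bibitem{DK} Diaconis, P. and Kemperman, J. (1996). Some new tools for Dirichlet priors. In
\emph{Bayesian Statistics 5} 97--106. Oxford Univ. Press.

\bibitem{DF} Dolera, E. and Favaro, S. (2026). On the mean and variance of the Pitman--Yor
process: Cifarelli--Regazzini-type identities and inversion formulas. arXiv:2608.10215.

\bibitem{HK} Hasebe, T. and Kuznetsov, A. (2014). On free stable distributions.
\emph{Electron. Commun. Probab.} \textbf{19}.

\bibitem{HT} Hasebe, T. and Thorbj{\o}rnsen, S. (2016). Unimodality of the freely
selfdecomposable probability laws. \emph{J. Theoret. Probab.} \textbf{29} 922--940.

\bibitem{James} James, L.F. (2010). Dirichlet mean identities and laws of a class of
subordinators. \emph{Bernoulli} \textbf{16} 361--388.

\bibitem{JLP} James, L.F., Lijoi, A. and Pr\"unster, I. (2008). Distributions of linear
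functionals of two parameter Poisson--Dirichlet random measures. \emph{Ann. Appl. Probab.}
\textbf{18} 521--551.

\bibitem{JRY} James, L.F., Roynette, B. and Yor, M. (2008). Generalized gamma convolutions,
Dirichlet means, Thorin measures, with explicit examples. \emph{Probab. Surv.} \textbf{5}
346--415.

\bibitem{JZ} James, L.F. and Zhang, Z. (2011). Quantile clocks. \emph{Ann. Appl. Probab.}
\textbf{21} 1627--1662.

\bibitem{Kanter} Kanter, M. (1975). Stable densities under change of scale and total
variation inequalities. \emph{Ann. Probab.} \textbf{3} 697--707.

\bibitem{Kerov} Kerov, S. (1998). Interlacing measures. \emph{Amer. Math. Soc. Transl.
Ser. 2} \textbf{181} 35--83.

\bibitem{Kloster} Kloster, T.K. (2026). A characterization and closure property of Thorin's
class. arXiv:2611.01058.

\bibitem{Kw} Kwa\'snicki, M. (2019). Fluctuation theory for L\'evy processes with completely
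monotone jumps. \emph{Electron. J. Probab.} \textbf{24}.

\bibitem{LP} Letac, G. and Piccioni, M. (2018). Dirichlet curves, convex order and Cauchy
distribution. \emph{Bernoulli} \textbf{24} 1--29.

\bibitem{LR} Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple
hypergeometric functions. \emph{Ann. Probab.} \textbf{32} 1469--1495.

\bibitem{Mergny} Mergny, P. (2026). Stability of the Markov--Krein transform under classical
convolutions. arXiv:2610.18436.

\bibitem{NS} Nica, A. and Speicher, R. (1996). On the multiplication of free $N$-tuples of
noncommutative random variables. \emph{Amer. J. Math.} \textbf{118} 799--837.

\bibitem{Ouimet} Ouimet, F. (2018). Complete monotonicity of multinomial probabilities and
its application to Bernstein estimators on the simplex. \emph{J. Math. Anal. Appl.}
\textbf{466} 1609--1617.

\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
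Distributions}. Cambridge Univ. Press.

\bibitem{Tang} Tang, C. (2024). Simplex slicing: an asymptotically-sharp lower bound.
arXiv:2403.13224.

\bibitem{Ulrich} Ulrich, G. (1984). Computer generation of distributions on the $m$-sphere.
\emph{Appl. Statist.} \textbf{33} 158--163.

\bibitem{WY} Wang, M. and Yin, S. (2026). Powers of generalized gamma convolutions.
arXiv:2609.26558.

\bibitem{Zol} Zolotarev, V.M. (1986). \emph{One-Dimensional Stable Distributions}. Amer.
Math. Soc.

\end{thebibliography}

\end{document}
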